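# Amenability and quantum injectivity by positivity alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sołtan and Viselter proved that a locally compact quantum group $\mathbb G$ is amenable if and only if some conditional expectation of $B(L^2(\mathbb G))$ onto $L^\infty(\hat{\mathbb G})$ maps $L^\infty(\mathbb G)$ into the centre of $L^\infty(\hat{\mathbb G})$. The difficulty is that the expectation need not be normal, and earlier proofs overcome this with the theory of completely bounded maps. We replace that theory by one inequality, applied to $x$ and to $1-x$.

## 1. The theorem

Let $\mathbb G$ be a locally compact quantum group in the sense of Kustermans and Vaes, with comultiplication $\Delta$. Write
$$H=L^2(\mathbb G),\qquad M=L^\infty(\mathbb G)\subseteq B(H),\qquad N=L^\infty(\hat{\mathbb G})\subseteq B(H).$$
No separability, regularity or Kac type assumption is made.

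The quantum group $\mathbb G$ is *amenable* if it has a left invariant mean, that is, a state $m$ on $M$ such that
$$m\big((\omega\otimes\mathrm{id})\Delta(x)\big)=\omega(1)\,m(x)\qquad(x\in M,\ \omega\in M_*).\tag{1}$$

A *conditional expectation* of $B(H)$ onto $N$ is a positive unital linear map $E:B(H)\to N$ such that $E(axb)=aE(x)b$ for all $a,b\in N$ and $x\in B(H)$. By [T], this is the same as a projection of norm one onto $N$. It is not required to be normal.

**Theorem** (Sołtan–Viselter [SV, Theorem 3]). *The following are equivalent.*

*(i) $\mathbb G$ is amenable.*

*(ii) There is a conditional expectation of $B(H)$ onto $N$ that maps $M$ into $\mathbb C1$.*

*(iii) There is a conditional expectation of $B(H)$ onto $N$ that maps $M$ into the centre of $N$.*

From quantum group theory we use only the following basic properties of the left and right regular corepresentations [KV].

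**(W)** There is a unitary $W\in M\,\bar\otimes\,N$ such that $\Delta(x)=W^*(1\otimes x)W$ for $x\in M$.

**(V)** There is a unitary $V\in N'\,\bar\otimes\,M$ such that $\Delta(x)=V(x\otimes1)V^*$ for $x\in M$, and $(\mathrm{id}\otimes\Delta)(V)=V_{12}V_{13}$. Its slices $(\mathrm{id}\otimes\omega)(V)$, $\omega\in M_*$, generate $N'$.

## 2. Earlier proofs, and what is new

The implication (ii)⇒(iii) is trivial. The implication (i)⇒(ii) is a short averaging argument that predates [SV]; see [ES] for Kac algebras and [BT, Theorem 3.3] in general. The substance of the theorem is (iii)⇒(i).

The earlier proofs of (iii)⇒(i) known to me all rest on the identity
$$E\big((\omega\otimes\mathrm{id})(W^*(1\otimes x)W)\big)=(\omega\otimes\mathrm{id})\big(W^*(1\otimes E(x))W\big)\tag{2}$$
for $x\in B(H)$, $\omega\in M_*$ and a conditional expectation $E$ onto $N$. This identity would be immediate if $E$ were normal. It has been obtained in three ways.

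1. **Approximation by elementary operators.** Sołtan and Viselter [SV, Theorem 6] use the Effros–Kishimoto theorem [EK] to approximate $E$ by maps $x\mapsto\sum_{j=1}^n b_jxc_j$ with $b_j,c_j\in N'$. Brannan's survey [B, Theorem 3.9] follows this proof.

2. **Approximation by normal maps.** Crann and Neufang, who found closely related characterizations independently, expand the slice in (2) as an infinite sum with coefficients in $N$ [CN, Theorem 4.9]. To pass $E$ through the sum, they approximate it by normal completely bounded bimodule maps, using a result of May, Neuhardt and Wittstock.

3. **Amplification.** The simplest earlier argument I know is that of Ng and Viselter [NV, Lemma 2.4 and the proofs of Theorems 2.3 and 3.2]. It starts from the complete positivity of $E$. It then constructs the non-normal map $\mathrm{id}\otimes E$ on $M\,\bar\otimes\,B(H)$ through the operator space identification $M\,\bar\otimes\,B(H)\cong CB(M_*,B(H))$. Finally it applies the multiplicative domain theorem to $W$. The amplification can also be constructed with infinite matrices, as recalled in [DR, §2.1]. In either case, weak\* density alone does not let one move $W$ outside $\mathrm{id}\otimes E$, since this map need not be normal.

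**What is new** is a proof of (iii)⇒(i) directly from the definition of a conditional expectation. It uses no approximation theorem, complete positivity, operator space duality, amplification of $E$ or multiplicative domain. Positivity of $E$ gives one inequality by discarding the tail of a sum, and $E(1)=1$ gives the opposite inequality.

The ingredients are classical. The sum is the usual Kraus expansion, and sums of this kind appear in [CN]. Applying a one-sided inequality to $x$ and $1-x$ is how bounded convergence is deduced from Fatou's lemma. That completely bounded bimodule maps respect such sums is also known; see [M, Remark 2.5 and §4] and the references there. A related tail estimate for states appears in [M, proof of Theorem 2.3]. To my knowledge, the argument below has not been used to prove this theorem before. I claim no novelty for (i)⇒(ii), which is included in full so that the proof is complete.

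## 3. Proof of the theorem

### (iii)⇒(i)

Let $E$ be as in (iii). Fix a unit vector $\xi\in H$, with vector state $\omega_\xi$, and put
$$T(x)=(\omega_\xi\otimes\mathrm{id})\Delta(x)\qquad(x\in M).$$
We show that $E(T(x))=E(x)$.

Choose an orthonormal basis $(e_i)_{i\in I}$ of $H$, and define $a_i\in B(H)$ by
$$W(\xi\otimes\eta)=\sum_{i\in I} e_i\otimes a_i\eta\qquad(\eta\in H).$$
Since $W$ commutes with $1\otimes N'$, each $a_i$ lies in $N''=N$. By (W),
$$\langle T(x)\eta,\eta\rangle=\big\langle(1\otimes x)W(\xi\otimes\eta),\,W(\xi\otimes\eta)\big\rangle=\sum_{i\in I}\langle a_i^*xa_i\eta,\eta\rangle .\tag{3}$$
So for $x\ge0$, the sums $\sum_{i\in F}a_i^*xa_i$ over finite sets $F\subseteq I$ increase weakly to $T(x)$. In particular, $\sum_{i\in F}a_i^*a_i$ increases weakly to $T(1)=1$.

Let $x\in M$ with $0\le x\le1$. We use in turn that $E$ is positive, that it is an $N$-bimodule map, and that $E(x)$ is central in $N$:
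$$E(T(x))\ \ge\ E\Big(\sum_{i\in F}a_i^*xa_i\Big)\ =\ \sum_{i\in F}a_i^*E(x)a_i\ =\ E(x)\sum_{i\in F}a_i^*a_i .\tag{4}$$
The right side converges weakly to $E(x)$, so $E(T(x))\ge E(x)$. Since $E$ and $T$ are unital, the same inequality for $1-x$ reads $E(T(x))\le E(x)$. Such elements $x$ span $M$, so $E\circ T=E$ on $M$.

Now take any state $\rho$ on $N$, and let $m=\rho\circ E|_M$. This state does not depend on $\xi$, and we have shown that it satisfies (1) for every vector state $\omega=\omega_\xi$. Vector states span a norm dense subspace of $M_*$, so $m$ is a left invariant mean.

### (i)⇒(ii)

Let $m$ be a left invariant mean. For $x\in B(H)$, put $\beta(x)=V(x\otimes1)V^*\in B(H)\,\bar\otimes\,M$. By (V), we have $\beta|_M=\Delta$ and $(\beta\otimes\mathrm{id})\beta=(\mathrm{id}\otimes\Delta)\beta$. Using the duality $B(H)=(B(H)_*)^*$, define $E:B(H)\to B(H)$ by
$$\omega(E(x))=m\big((\omega\otimes\mathrm{id})\beta(x)\big)\qquad(\omega\in B(H)_*).$$
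This map is positive and unital. By (1), $E(x)=m(x)1$ for $x\in M$. It is an $N$-bimodule map, because $V$ commutes with $N\otimes1$ and hence $\beta(axb)=(a\otimes1)\beta(x)(b\otimes1)$ for $a,b\in N$.

It remains to show that $E$ takes values in $N$. Given $\omega,\nu\in B(H)_*$, apply the definition of $E$ to the normal functional $(\omega\otimes\nu)\circ\beta$, and then use (1):
$$\begin{aligned}
(\omega\otimes\nu)\beta(E(x))
&=m\big((\omega\otimes\nu\otimes\mathrm{id})(\beta\otimes\mathrm{id})\beta(x)\big)\\
&=m\big((\nu\otimes\mathrm{id})\Delta\big((\omega\otimes\mathrm{id})\beta(x)\big)\big)
=\nu(1)\,\omega(E(x)).
\end{aligned}$$
Thus $\beta(E(x))=E(x)\otimes1$, which says that $E(x)\otimes1$ commutes with $V$. So $E(x)$ commutes with the slices of $V$. These generate $N'$, and therefore $E(x)\in N$.

### (ii)⇒(iii)

Scalars are central. This completes the proof. ∎

## 4. A remark on identity (2)

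The proof above does not need (2), but the same argument proves it for every conditional expectation $E$ onto $N$. Extend $T$ to $B(H)$ by
$$T(x)=(\omega_\xi\otimes\mathrm{id})(W^*(1\otimes x)W).$$
Formula (3) still holds. For $x\in B(H)$ with $0\le x\le 1$, omit the last equality in (4) and let $F$ increase, which gives $E(T(x))\ge T(E(x))$. Replacing $x$ by $1-x$ gives equality. Linearity and the norm density of the span of vector states then give (2).

Conditional expectations are the only maps to which [SV, Theorem 6] is applied in that paper. So the Effros–Kishimoto theorem can also be removed from its second application there, the proof of Ruan's theorem that a discrete quantum group of Kac type is amenable whenever $L^\infty(\hat{\mathbb G})$ is injective.

## References

Where an arXiv number is given, theorem numbers refer to the arXiv version.

[B] M. Brannan, *Approximation properties for locally compact quantum groups*, arXiv:1605.01770.

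[BT] E. Bédos and L. Tuset, *Amenability and co-amenability for locally compact quantum groups*, Internat. J. Math. 14 (2003), 865–884.

[CN] J. Crann and M. Neufang, *Amenability and covariant injectivity of locally compact quantum groups*, Trans. Amer. Math. Soc. 368 (2016), 495–513; arXiv:1208.2986.

[DR] J. De Ro, *Equivariant injectivity of crossed products*, arXiv:2312.10738.

[EK] E. G. Effros and A. Kishimoto, *Module maps and Hochschild–Johnson cohomology*, Indiana Univ. Math. J. 36 (1987), 257–276.

[ES] M. Enock and J.-M. Schwartz, *Algèbres de Kac moyennables*, Pacific J. Math. 125 (1986), 363–379.

[KV] J. Kustermans and S. Vaes, *Locally compact quantum groups in the von Neumann algebraic setting*, Math. Scand. 92 (2003), 68–92.

[M] B. Magajna, *Fixed points of normal completely positive maps on $B(H)$*, arXiv:1105.1914.

[NV] C.-K. Ng and A. Viselter, *Amenability of locally compact quantum groups and their unitary co-representations*, Bull. London Math. Soc. 49 (2017), 491–498; arXiv:1609.08920.

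[SV] P. M. Sołtan and A. Viselter, *A note on amenability of locally compact quantum groups*, Canad. Math. Bull. 57 (2014), 424–430; arXiv:1207.5750.

[T] J. Tomiyama, *On the projection of norm one in $W^*$-algebras*, Proc. Japan Acad. 33 (1957), 608–612.
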